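\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newproof{proof}{Proof}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\uRing}[1]{\kappa[\![\bu^{#1}]\!]}

\begin{document}

\begin{frontmatter}

\title{Rectangles of Flat Numerical Semigroup Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Jafari proved that a flat numerical semigroup algebra with a non-singular rectangle of
Ap\'ery monomials is a complete intersection. We give a short proof, which consists of one sum of
roots of unity and an induction. The proof does not use non-singularity. It shows that every flat
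rectangular algebra is a complete intersection and that all its rectangles are non-singular,
answering two questions of the same authors.
\end{abstract}

\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Much of the structure of a numerical semigroup can be read from its Ap\'ery sets \cite{GR}. The
same is true in the relative setting of \cite{HK,HJ}, where a numerical semigroup ring $R'$ is
regarded as an algebra $R'/R$ over a smaller numerical semigroup ring $R$. We work over a field
$\kappa$ of any characteristic. The algebra $R'/R$ is a \textit{complete intersection} if it is
flat and there is a local surjection of $R$-algebras
\[
\hat{\pi}\colon R[\![Y_1,\ldots,Y_n]\!]\to R'
\]
whose kernel is generated by $n$ elements. The classical theory is the case where $R$ is a power
series ring in one monomial.

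In the classical case, D'Anna, Micale and Sammartano introduced several kinds of rectangular Ap\'ery
sets \cite{DMS-2013,DMS}. By putting a matrix of relations into triangular form, they showed that
the corresponding semigroups are free in the sense of \cite{BC}, and hence complete intersections
\cite[Lemma~1.12 and Theorem~1.13]{DMS}. Huang and Jafari defined more general rectangles for
algebras and attached a square matrix to each rectangle of a flat algebra. Their main theorem says
that the algebra is a complete intersection if this matrix is non-singular \cite[Theorem~4.9]{HJ}.
They asked whether the conclusion holds for all flat rectangular algebras, and whether the matrix is
always non-singular \cite[Questions~4.13]{HJ}. They settled both questions for at most three minimal
monomials, and the first for certain algebras with four \cite[Section~5]{HJ}.

The proof in \cite{HJ}, which is the only one we know, rewrites monomials by means of $n$ binomials.
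Its difficulty lies in showing that the rewriting stops. For this purpose, an induction on minors
establishes that the inverse of the matrix has non-negative entries \cite[Lemma~4.8]{HJ}, and the
inverse is then used to define a norm that drops at each step.

Our proof needs neither the matrix nor the rewriting. The exponents in a rectangle of a flat algebra
form a complete system of residues modulo an integer $d$. The corresponding powers of a primitive
$d$-th root of unity therefore add up to zero. This sum is a product with one factor for each side
of the rectangle, so one factor vanishes. That side is a basis of an intermediate numerical semigroup
ring, which we take as the new coefficient ring. By induction, \textit{every flat rectangular algebra
is a complete intersection}. This is Theorem~\ref{thm:main}.

The step with roots of unity is borrowed from the factorization theory of abelian groups \cite{SS}.
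It is the standard character argument for the easy, cyclic case of a theorem of Haj\'os \cite{Ha},
and we give it in full. Joining one generator at a time is familiar from free numerical semigroups
\cite{BC,GR}. Our contribution is to observe that these two ideas apply to every rectangle of a flat
algebra. Apart from textbook facts on flat modules and completions, no outside result is used.

Section~\ref{sec:apr} fixes the terminology. Section~\ref{sec:flat} proves two elementary facts on
flat algebras. Section~\ref{sec:rectangle} contains the proof of the theorem. In
Section~\ref{sec:matrix}, on which the proof does not depend, we return to the matrix and answer the
second question.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ap\'ery Monomials}\label{sec:apr}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the terminology of \cite{HJ}, where the finitely many generators of a numerical semigroup $S$
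may be any positive rational numbers. The ring $\uRing{S}$ of series $\sum_{s\in S}a_s\bu^s$ with
$a_s\in\kappa$ is a complete Noetherian local domain. Its \textit{monomials} are the elements $\bu^s$
with $s\in S$. A \textit{numerical semigroup algebra} $R'/R$ is given, up to a rescaling of the
variables, by numerical semigroups $S\subset S'$, with $R=\uRing{S}$ and $R'=\uRing{S'}$.

Multiplying all exponents by one rational number, we always assume that $S'\subset\N$ and
$\gcd S'=1$. We write $d:=\gcd S$. Then $S'$ contains all large integers, and the differences of
elements of $S$ are exactly the multiples of $d$.

\begin{defn}[Ap\'ery monomial, minimal monomial]
A monomial of $R'$ is an Ap\'ery monomial of $R'/R$ if no monomial of $R$ other than $1$ divides it
in $R'$. An Ap\'ery monomial other than $1$ is minimal if it is not a product of two monomials of
$R'$ both different from $1$.
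\end{defn}

Fix a non-zero $t\in S$. The exponents of distinct Ap\'ery monomials are incongruent modulo $t$, so
there are finitely many of them. Repeated division writes each monomial of $R'$ as a monomial of $R$
times an Ap\'ery monomial. Sorting the terms of a series accordingly, we see that the Ap\'ery
monomials generate $R'$ as an $R$-module.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flatness}\label{sec:flat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The two facts in this section are known; compare \cite[Lemma~3.1 and Proposition~3.5]{HJ}. We include
their short proofs.

\begin{lem}\label{lem:basis}
If $R'/R$ is flat, then its Ap\'ery monomials form an $R$-basis of $R'$.
\end{lem}
\begin{proof}
Let $\fm$ be the maximal ideal of $R$. No Ap\'ery monomial occurs in a series belonging to $\fm R'$.
So the Ap\'ery monomials are linearly independent over $\kappa$ modulo $\fm R'$, and they generate
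$R'$ minimally. A minimal generating set of a finite flat module over a local ring is a basis
\cite[Theorem~7.10]{M}. \qed
\end{proof}

\begin{lem}\label{lem:residue}
If $\{\bu^w\mid w\in W\}$ is an $R$-basis of $R'$, then $W$ is a complete system of residues modulo
$d$, and $S'\cap d\Z=S$.
\end{lem}
\begin{proof}
Since the basis generates $R'$, we have $S'=S+W$. Hence $W$ contains $0$ and meets every class modulo
$d$. If $w,w'\in W$ are congruent, then $\bu^t\bu^w=\bu^{t'}\bu^{w'}$ for some $t,t'\in S$, and linear
independence gives $w=w'$. In particular, $0$ is the only multiple of $d$ in $W$. Therefore
$(S+W)\cap d\Z=S$. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rectangles}\label{sec:rectangle}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Given $s_1,\ldots,s_n\in S'$ and integers $\beta_1,\ldots,\beta_n>1$, we consider the
$\beta_1\cdots\beta_n$ monomials
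\begin{equation}\label{eq:box}
\bu^{\ell_1s_1+\cdots+\ell_ns_n},\qquad 0\leq\ell_i<\beta_i.
\end{equation}

\begin{defn}[rectangle]
Let $\bu^{s_1},\ldots,\bu^{s_n}$ be the minimal monomials of $R'/R$. If the monomials
\eqref{eq:box} are distinct and are exactly the Ap\'ery monomials, they are said to form a rectangle
of size $\beta_1\times\cdots\times\beta_n$, and the algebra is called rectangular.
\end{defn}

Nothing is lost by requiring $\beta_i>1$, since a minimal monomial is Ap\'ery and is not a product of
the other minimal monomials. For the induction, it is convenient to forget minimality. For arbitrary
$s_1,\ldots,s_n\in S'$, we call \eqref{eq:box} a \textit{rectangular basis} of $R'/R$ if its members
are distinct and form an $R$-basis of $R'$.

\begin{lem}\label{lem:root}
If \eqref{eq:box} is a rectangular basis of $R'/R$ and $n\geq1$, then $\beta_is_i\in S$ for some $i$.
\end{lem}
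\begin{proof}
By Lemma~\ref{lem:residue}, the exponents in \eqref{eq:box} represent each class modulo $d$ once. In
particular, $d=\beta_1\cdots\beta_n>1$. For a primitive $d$-th root of unity $\zeta\in\mathbb{C}$,
we obtain
\[
\prod_{i=1}^n\bigl(1+\zeta^{s_i}+\cdots+\zeta^{(\beta_i-1)s_i}\bigr)
=1+\zeta+\cdots+\zeta^{d-1}=0.
\]
Some factor on the left, say the $i$-th, is zero. Multiplying it by $1-\zeta^{s_i}$ gives
$\zeta^{\beta_is_i}=1$. Thus $\beta_is_i\in S'\cap d\Z=S$. \qed
\end{proof}

The computation involves only exponents, so it puts no condition on $\kappa$.

\begin{prop}\label{prop:tower}
Let \eqref{eq:box} be a rectangular basis of $R'/R$, and let $\pi\colon R[Y_1,\ldots,Y_n]\to R'$ be
the surjection of $R$-algebras with $\pi(Y_i)=\bu^{s_i}$. After a permutation of indices, $\ker\pi$ is
generated by $n$ binomials
\[
f_i=Y_i^{\beta_i}-\bu^{t_i}\prod_{j<i}Y_j^{\beta_{ij}},\qquad 1\leq i\leq n,
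\]
where $t_i\in S$ and $0\leq\beta_{ij}<\beta_j$.
\end{prop}
\begin{proof}
We argue by induction on $n$. If $n=0$, then $R'=R$. Let $n\geq1$. By Lemma~\ref{lem:root}, we may
assume that $t_1:=\beta_1s_1\in S$. Put $S_1:=S+\N s_1$ and $R_1:=\uRing{S_1}$. Every element of
$S_1$ has the form $t+\ell s_1$ with $t\in S$ and $0\leq\ell<\beta_1$. So the monomials
$1,\bu^{s_1},\ldots,\bu^{(\beta_1-1)s_1}$ generate $R_1$ over $R$. Being part of \eqref{eq:box}, they
form a basis of $R_1$. Division by the monic polynomial $f_1=Y_1^{\beta_1}-\bu^{t_1}$ now gives
$R[Y_1]/\langle f_1\rangle\simeq R_1$. Hence $\pi$ induces
\begin{equation}\label{eq:step}
R[Y_1,\ldots,Y_n]/\langle f_1\rangle\simeq R_1[Y_2,\ldots,Y_n]\to R'.
\end{equation}

Grouping the basis \eqref{eq:box} according to $(\ell_2,\ldots,\ell_n)$, we see that the monomials
$\bu^{\ell_2s_2+\cdots+\ell_ns_n}$ form a rectangular basis of $R'/R_1$. By induction, after a
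permutation of $2,\ldots,n$, the kernel of \eqref{eq:step} is generated by binomials
\[
Y_i^{\beta_i}-\bu^{t_i+\beta_{i1}s_1}\prod_{1<j<i}Y_j^{\beta_{ij}},\qquad 2\leq i\leq n,
\]
with $t_i\in S$ and $0\leq\beta_{ij}<\beta_j$. These are the classes of $f_2,\ldots,f_n$ modulo
$f_1$. \qed
\end{proof}

\begin{thm}\label{thm:main}
Every flat rectangular numerical semigroup algebra is a complete intersection.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:basis}, a rectangle of a flat algebra $R'/R$ is a rectangular basis.
Proposition~\ref{prop:tower} gives $R[Y_1,\ldots,Y_n]/\langle f_1,\ldots,f_n\rangle\simeq R'$. We
complete at the ideal $\langle\fm,Y_1,\ldots,Y_n\rangle$, whose image is the maximal ideal of $R'$.
Since $R$ and $R'$ are complete, the result is
$R[\![Y_1,\ldots,Y_n]\!]/\langle f_1,\ldots,f_n\rangle\simeq R'$. \qed
\end{proof}

The main theorem of \cite{HJ} is the case where the rectangle is assumed to be non-singular. We
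illustrate the induction with the algebra of \cite[Example~5.3]{HJ}.

\begin{example}
Let $S=\langle16,24\rangle$ and $S'=\langle16,24,31,44,46\rangle$. The algebra is flat with the
rectangle $\{1,\bu^{44}\}\times\{1,\bu^{46}\}\times\{1,\bu^{31}\}$. Here $d=8$, and the vanishing
factor is $1+\zeta^{44}$. Once $\bu^{44}$ is joined to the coefficient ring, we have $d=4$, and the
vanishing factor is $1+\zeta^{46}$. Joining $\bu^{46}$ and then $\bu^{31}$, we arrive at the
generators
\[
Y_1^2-\bu^{88},\qquad Y_2^2-\bu^{48}Y_1,\qquad Y_3^2-\bu^{16}Y_2.
\]
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Matrices of Rectangles}\label{sec:matrix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let \eqref{eq:box} be a rectangle of a flat algebra $R'/R$. By Lemma~\ref{lem:basis}, there are
unique expressions
\begin{equation}\label{eq:rel}
\beta_is_i=t_i+\sum_{j=1}^n\beta_{ij}s_j,\qquad t_i\in S,\quad 0\leq\beta_{ij}<\beta_j.
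\end{equation}
The matrix of the rectangle is $B:=(\beta_i\delta_{ij}-\beta_{ij})$, written
$\log_{\mathbf{Y}}\mathbf{Z}$ in \cite{HJ}. The rectangle is \textit{non-singular} if $\det B\neq0$.
Theorem~\ref{thm:main} answers the first of \cite[Questions~4.13]{HJ}. The following corollary answers
the second, and extends \cite[Theorem~5.1]{HJ} from three minimal monomials to any number.

\begin{cor}
For every rectangle of a flat algebra, the matrix $B$ is triangular after a permutation of indices,
and $\det B=\beta_1\cdots\beta_n=d$. In particular, the rectangle is non-singular.
\end{cor}
\begin{proof}
Order the indices as in Proposition~\ref{prop:tower}. The equalities $\pi(f_i)=0$ give expressions
of the form \eqref{eq:rel} with $\beta_{ij}=0$ for $j\geq i$. By uniqueness, these are the expressions
that define $B$. The equality $\beta_1\cdots\beta_n=d$ comes from Lemma~\ref{lem:residue}. \qed
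\end{proof}

We close by noting that, if non-singularity is assumed, the rewriting argument of \cite{HJ} can also
be freed from its lemma on minors. One chooses positive weights, as is customary for $M$-matrices
\cite[Chapter~6]{BP}. Since $B$ is invertible over $\mathbb{Q}$, there is a vector $v\in\Z^n$ such that
$Bv$ has positive entries. By \eqref{eq:rel}, the positive column vector $s=(s_i)$ satisfies
$Bs=(t_i)\geq0$. So for a large integer $N$, both $w:=v+Ns$ and $Bw$ have positive entries. Give
$Y_i$ the degree $w_i$, and give $R$ the degree $0$. Then $Y_i^{\beta_i}$ has larger degree than
$\bu^{t_i}\prod_jY_j^{\beta_{ij}}$. By induction on the degree, every polynomial is congruent, modulo
the $n$ binomials $Y_i^{\beta_i}-\bu^{t_i}\prod_jY_j^{\beta_{ij}}$, to an $R$-linear combination of the
monomials $Y_1^{\ell_1}\cdots Y_n^{\ell_n}$ with $0\leq\ell_i<\beta_i$. By Lemma~\ref{lem:basis}, such
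a combination lies in $\ker\pi$ only if it is zero. Hence these binomials generate $\ker\pi$.

\end{document}
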